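\documentclass[11pt]{amsart}

\usepackage{geometry, amsmath, amssymb, amsthm, mathtools}
\usepackage{parskip}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Symp}{Symp}

\title{A short proof of Oba's mapping class group relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oba showed, using holomorphic curves, that a product of four Dehn twists on a $4$-dimensional Weinstein domain can be symplectically isotopic to a product of six.
We give an elementary proof.
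Both products are the monodromy of one linear function on the cone over the del Pezzo surface of degree $6$.
This function has four critical points on one smoothing of the cone and six on another.
\end{abstract}

\maketitle

\section{Introduction}

For a compact symplectic manifold $(W,\omega)$ with boundary, write $\Symp_c(W,\omega)$ for the group of symplectomorphisms that are the identity near $\del W$, with the $C^\infty$-topology.
Its group of components is the \textit{symplectic mapping class group}.
Each Lagrangian sphere $L$ in the interior of $W$ gives an element of this group, the class of the right-handed Dehn twist $\tau_L$, and our subject is the relations among these elements.

Such relations bear on the fillings of contact manifolds.
Weinstein domains are presented by Lefschetz fibrations \cite{GP}, and two factorizations of one mapping class into Dehn twists give two fillings of one contact manifold.
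If the factorizations have different lengths, the fillings have different Euler characteristics.
On surfaces, the lantern relation is the basic example.

In higher dimensions, relations have mostly come from algebraic geometry.
Examples are the braid relations on Milnor fibers \cite{KS}, the factorizations of fibered Dehn twists by Acu and Avdek \cite{AA}, and the factorizations of certain Lagrangian translations by Hacking and Keating \cite{HK}.
The first relation on a $4$-dimensional Weinstein domain between products of different numbers of Dehn twists is due to Oba.
The purpose of this paper is to give a short proof of his theorem.

\begin{theorem}[{Oba \cite[Theorem 1.1]{Oba}}]\label{thm: relation}
Some $4$-dimensional Weinstein domain $(W,\omega)$ contains Lagrangian spheres $L_{1,1},\ldots,L_{1,4}$ and $L_{2,1},\ldots,L_{2,6}$ whose right-handed Dehn twists satisfy
$$
[\tau_{L_{1,1}}\circ\cdots\circ\tau_{L_{1,4}}]=[\tau_{L_{2,1}}\circ\cdots\circ\tau_{L_{2,6}}]\quad\text{in }\pi_0(\Symp_c(W,\omega)).
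$$
\end{theorem}

Oba takes Lefschetz pencils on two projective $3$-folds, each having the del Pezzo surface of degree $6$ as a hyperplane section.
Each monodromy is a fibered Dehn twist by a theorem of Auroux and Gompf.
The main work in \cite{Oba} is then to identify the two fibers together with their boundaries.
This is done by solving a symplectic isotopy problem with holomorphic curves, and by matching tubular neighborhoods of the base loci.

We keep Oba's two $3$-folds, but place them so that there is nothing to identify.
The argument runs as follows.
We write down their affine cones $Z_1,Z_2\subset\C^8$ and two linear functions $s,t$, in such a way that $Z_1$ and $Z_2$ meet $\{s=0\}$ in the \textit{same} set.
The monodromy of $t$ along the circle $|t|=3$ at the level $s=0$ is then one map, common to both cones.
Sliding the circle to the level $s=1$ changes this map by an isotopy.
There the circle encloses four critical values for $Z_1$ and six for $Z_2$, and the relation follows.
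The proof uses no holomorphic curves, no classification of surfaces and no fibered Dehn twists.
Beyond textbook differential topology, it quotes only the symplectic Picard--Lefschetz theorem.

The ingredients are not new.
The two ways of smoothing the cone over the del Pezzo surface of degree $6$ are well known; see Altmann \cite{Alt} and Brown, Reid and Stevens \cite{BRS}.
The closest precedent for our argument is \cite[Appendix A]{Oba}.
There a loop is slid through the degeneration of a single pencil to a cone, and the vertex is blown up in order to recognize a fibered Dehn twist.
Our treatment of the boundary is a version of the usual one for symplectic Milnor fibrations; see \cite[Section 4]{SeiGraded}, \cite[Section 6]{KS} and \cite[Section 9]{Kea}.
What we add is the direct comparison of the two monodromies on the common cone, with a pencil whose critical points can be found by hand.

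\subsection*{Organization of this paper}
Section \ref{section: monodromy} recalls the Picard--Lefschetz theorem and explains how a linear map on a cone gives compactly supported monodromy.
Section \ref{section: MCG} introduces the two cones, finds the critical points and proves Theorem \ref{thm: relation}.
It ends with two remarks comparing the outcome with that of \cite{Oba}.

\subsection*{Conventions and Notations}
On $\C^n$ we use the Euclidean norm, the $1$-form $\lambda=\frac{i}{4}\sum(z_j\,d\bar z_j-\bar z_j\,dz_j)$ and the K\"ahler form $\omega=d\lambda$.
Their restrictions to submanifolds are denoted by the same letters.
A \textit{cone} is a closed subset $Z\subset\C^n$, invariant under scalar multiplication, such that $Z\setminus\{0\}$ is a complex submanifold.
Differential forms on $Z$ are understood to be defined away from the vertex $0$, and the vertex is never counted as a regular point of a map.

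\section{Dehn twists and monodromy}\label{section: monodromy}

\subsection{Symplectic preliminaries}

A \textit{Weinstein domain} is a compact symplectic manifold with a Liouville vector field that points outward along the boundary and is gradient-like for a Morse function having the boundary as its regular maximal level.

\begin{lemma}\label{lem: Weinstein}
Let $F\subset\C^n$ be a properly embedded complex submanifold.
Every compact subset of $F$ lies in the interior of a Weinstein domain $(W,\omega)$ with $W\subset F$ of codimension $0$.
\end{lemma}

\begin{proof}
For almost every $c\in\C^n$, the proper function $\varphi=\frac14|z-c|^2$ is Morse on $F$ \cite[Theorem 6.6]{Mil}.
Its gradient on $F$ is the Liouville vector field of the translate of $\lambda$ centered at $c$.
Take $W=F\cap\{\varphi\le A\}$ for a large regular value $A$.
\end{proof}

We refer to \cite[Section 1]{SeiLES} for the definition of a Dehn twist.
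We need only its naturality: if $\iota$ is a symplectic embedding of codimension $0$, then $\iota\circ\tau_L\circ\iota^{-1}$, extended by the identity, is a Dehn twist along $\iota(L)$.

\subsection{Lefschetz fibrations}\label{section: LFs}

Let $\pi\colon E\to B$ be a proper smooth map whose fibers have boundary, and let $\Theta$ be a $1$-form on $E$ with $d\Theta$ nondegenerate on $\ker d\pi$.
At a regular point, the $d\Theta$-orthogonal complement of $\ker d\pi$ is called the \textit{horizontal} space.
We say that $(E,\Theta)$ is \textit{horizontally trivial} if a neighborhood of the boundaries of the fibers is identified over $B$ with $B\times N$, where $N$ is a collar, so that $\Theta$ is the pull-back of a Liouville form on $N$ whose Liouville vector field points outward along $\del N$.

In this case the horizontal spaces on $B\times N$ are tangent to the first factor.
Hence parallel transport along any path of regular values is defined on the whole fiber.
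It is a symplectomorphism, is the identity on $N$, and depends smoothly on the path.
In particular, the \textit{monodromy} along a loop lies in the group $\Symp_c$ of the fiber.

\begin{theorem}[{Symplectic Picard--Lefschetz theorem \cite[Proposition 1.15]{SeiLES}}]\label{thm: PL}
Let $\pi\colon(E,\Theta)\to D$ be horizontally trivial, where $D\subset\C$ is a closed disc, $E$ is a compact complex $3$-fold with corners and $\pi$ is holomorphic.
Suppose that $\pi$ has exactly $m$ critical points, that they are nondegenerate with distinct values in the interior of $D$, and that $d\Theta$ is K\"ahler near them.
Then the counterclockwise monodromy along $\del D$ is isotopic, in the group $\Symp_c$ of the fiber, to a product of $m$ right-handed Dehn twists along Lagrangian spheres.
\end{theorem}

The cited proposition treats a loop around one critical value, and $\del D$ is homotopic to a concatenation of $m$ such loops.

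\subsection{From cones to fibrations}

Fix a linear map $\pi=(s,t)\colon\C^n\to\C^2$, and let $P\subset\C^2$ be the open ball of radius $4$ about the origin.
We now make $\pi$ horizontally trivial on a cone.
The third assertion below is what allows two cones to be compared.

\begin{proposition}\label{prop: cone}
Let $Z\subset\C^n$ be a cone such that $\pi|_Z$ is a submersion at every point of $C\coloneqq(Z\cap\pi^{-1}(0))\setminus\{0\}$.
To each sufficiently large $R$ one can associate a domain $E\subset Z\cap\pi^{-1}(P)$ and a $1$-form $\Theta$ on $E$ with the following properties.
\begin{enumerate}
\item On each fiber of $\pi$ we have $d\Theta=\omega$. The map $\pi\colon(E,\Theta)\to P$ is proper and horizontally trivial.
\item All critical points of $\pi|_Z$ over $P$ lie in the interior of $E$, and $\Theta=\lambda$ near them.
\item The restriction of $(E,\Theta)$ to $\{s=0\}$ depends only on $R$ and the set $Y\coloneqq Z\cap\{s=0\}$.
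\end{enumerate}
\end{proposition}

\begin{proof}
We first trivialize $\pi|_Z$ near infinity, using the horizontal spaces of $\omega$.
These are invariant under scaling, and the unit vectors in $C$ form a compact set of regular points.
So there is $K>0$ such that every nonzero $z\in Z$ with $|z|\ge K|\pi(z)|$ is a regular point, at which $|v|\le K|d\pi(v)|$ for all horizontal vectors $v$.
Over $P$ this applies whenever $|z|\ge4K$.
Hence a radial segment in $P$, traversed in either direction, has a horizontal lift from any starting point with $|z|>8K$, and the lift has length less than $4K$.

Let $R>8K$ and $C_R\coloneqq\{z\in C\mid |z|>R\}$.
Parallel transport along the segments from $0$ to $p\in P$ defines an open embedding into the set of regular points,
$$
\Psi\colon P\times C_R\to Z,\qquad \pi(\Psi(p,z))=p,\qquad |\Psi(p,z)-z|<4K.
$$
Set
$$
E\coloneqq(Z\cap\pi^{-1}(P))\setminus\Psi(P\times C_{R+3}).
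$$
This set is closed in $\pi^{-1}(P)$.
Transporting back to $C$ shows that $|z|\le R+3+4K$ on $E$.
Thus $\pi\colon E\to P$ is proper.

Next we modify $\lambda$.
On $P\times C_R$, let $\kappa_r(p,z)=(rp,z)$ and let $e$ be the Euler vector field of the factor $P$.
Write $\lambda_C$ for the pull-back of $\lambda$ from the factor $C_R$, so that $\kappa_0^*\Psi^*\lambda=\lambda_C$.
Cartan's homotopy formula gives
\begin{equation}\label{eqn: homotopy}
\Psi^*\lambda=\lambda_C+dh+\beta,\qquad
h=\int_0^1\kappa_r^*(\iota_e\Psi^*\lambda)\frac{dr}{r},\qquad
\beta=\int_0^1\kappa_r^*(\iota_e\Psi^*\omega)\frac{dr}{r}.
\end{equation}
By construction $\Psi_*e$ is horizontal, so $\beta$ restricts to zero on each fiber $\{p\}\times C_R$.
Fix, independently of $Z$, a smooth function $\rho\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
Put $\chi(p,z)=\rho(|z|-R)$ and
$$
\Theta\coloneqq\lambda-\Psi_*\bigl(d(\chi h)+\chi\beta\bigr).
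$$
The correction term is supported in $\Psi(P\times\overline{C_{R+1}})$.
This set is closed in $\pi^{-1}(P)$, by the bound on $|\Psi(p,z)-z|$, and consists of regular points.
Hence the correction extends smoothly by zero, and (2) holds.
Since $\chi\beta$ restricts to zero on each fiber, so does $d\Theta-\omega$.
By (\ref{eqn: homotopy}) we have $\Psi^*\Theta=\lambda_C$ on $P\times N$, where
$$
N\coloneqq\{z\in C\mid R+2<|z|\le R+3\}.
$$
The Liouville vector field of $\lambda$ on $C$ is the radial field $z/2$, which points outward along $\del N$.
This proves (1).

Finally, the horizontal lift of a vector tangent to the line $\{s=0\}\subset\C^2$ is its unique lift to $TY$ that is $\omega$-orthogonal to the fiber.
So $\Psi$ is determined over this line by $Y$.
The same is true of $h$ and $\beta$, because $\kappa_r$ preserves $\{s=0\}$.
This proves (3).
\end{proof}

\section{Mapping class group relation}\label{section: MCG}

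\subsection{Two cones with a common hyperplane section}

Give $\C^8$ the coordinates $x=(x_1,x_2,x_3)$, $y=(y_1,y_2,y_3)$, $u$ and $s$, and set
$$
t\coloneqq x_1+x_2+x_3.
$$
We define $Z_1,Z_2\subset\C^8$ by the equations
\begin{equation}\label{eqn: cones}
x_jx_k=a_iy_i,\qquad y_jy_k=b_ix_i,\qquad x_iy_i=a_jb_k\qquad(\{i,j,k\}=\{1,2,3\}),
\end{equation}
where the linear forms $a_i$ and $b_i$ are
$$
a_i=u,\quad b_i=u+s\quad\text{for }Z_1,\qquad\qquad a_i=b_i=u+(i-2)s\quad\text{for }Z_2.
$$
In both cases $a_jb_k=a_kb_j$, so there are nine equations.
At $s=0$ the two systems coincide, and therefore
\begin{equation}\label{eqn: common}
Z_1\cap\{s=0\}=Z_2\cap\{s=0\}\eqqcolon Y.
\end{equation}

\begin{lemma}\label{lem: smooth}
For $\nu=1,2$, the set $Z_\nu\setminus\{0\}$ is a complex submanifold of complex dimension $4$ on which $s$ is a submersion.
\end{lemma}

\begin{proof}
Where $y_1\ne0$, four of the equations read
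\begin{equation}\label{eqn: chart}
a_1=x_2x_3/y_1,\qquad x_1=a_2b_3/y_1,\qquad y_2=b_3x_3/y_1,\qquad y_3=b_2x_2/y_1.
\end{equation}
The other five follow from these by substitution, using $a_jb_k=a_kb_j$.
Since $a_1$ is $u$ plus a multiple of $s$, the first equation determines $u$.
Thus $Z_\nu$ is here a graph over $(y_1,x_2,x_3,s)$.
After permuting the indices or exchanging $(x,a)$ with $(y,b)$, the same argument applies wherever $(x,y)\neq0$.

If $x=y=0$, the equations say that $a_jb_k=0$ for $j\ne k$.
On $Z_2$ this forces $u=s=0$.
On $Z_1\setminus\{0\}$ it means that exactly one of $u$ and $v\coloneqq u+s$ is nonzero.
The equations of $Z_1$ are equivalent to
\begin{align}
y_i&=x_jx_k/u, & v&=x_1x_2x_3/u^2 &&\text{where }u\ne0,\label{eqn: u chart}\\
x_i&=y_jy_k/v, & u&=y_1y_2y_3/v^2 &&\text{where }v\ne0.\label{eqn: v chart}
\end{align}
As $s=v-u$, local coordinates at our point are $(x,s)$ in the first case and $(y,s)$ in the second.
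\end{proof}

\begin{lemma}\label{lem: critical}
The function $t$ has no critical points on $Y\setminus\{0\}$.
It has exactly four on $Z_1\cap\{s=1\}$ and exactly six on $Z_2\cap\{s=1\}$.
They are nondegenerate, and the critical values are the roots of $t^4-4t$ and of $t^6-108$, respectively.
\end{lemma}

\begin{proof}
The maps $(x_i,y_i)\mapsto(c_ix_i,c_i^{-1}y_i)$ with $c_1c_2c_3=1$ preserve $s$ and the equations (\ref{eqn: cones}).
Differentiating $t$ along this torus action shows that, at a critical point of $t$ on a level of $s$, the coordinates $x_1,x_2,x_3$ have a common value $\xi$.

\noindent
\textbf{Case 1.} $\xi=0$.

Suppose that $y_1\ne0$.
In the chart (\ref{eqn: chart}), the function $x_1$ depends on $x_2$ only through $x_2x_3$.
Hence $\del t/\del x_2=1$ at $x=0$, and the point is not critical.
By symmetry we must have $y=0$, so we are on $Z_1$, in one of the charts (\ref{eqn: u chart}) and (\ref{eqn: v chart}).
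In the first, $t$ is a sum of coordinates and is not critical.
In the second, our point has $s=v\ne0$, and
$$
t=(y_1y_2+y_2y_3+y_3y_1)/v
$$
has a nondegenerate critical point at $y=0$.
Thus Case 1 gives one critical point on $Z_1\cap\{s=1\}$, with value $0$, and none on $Y\setminus\{0\}$ or $Z_2\cap\{s=1\}$.

\noindent
\textbf{Case 2.} $\xi\ne0$.

Fix $s$ and put $g(u)\coloneqq a_1a_2b_3$, which equals $a_ia_jb_k$ for every ordering of the indices.
Where $x_1x_2x_3\ne0$, the equations (\ref{eqn: cones}) are equivalent to $x_1x_2x_3=g(u)$ and $y_i=x_jx_k/a_i$.
So $(x_1,x_2,u)$ are coordinates on this part of the level, and
$$
t=x_1+x_2+\frac{g(u)}{x_1x_2}.
$$
The critical points are the solutions of
$$
x_1=x_2=\xi,\qquad \xi^3=g(u)\ne0,\qquad g'(u)=0.
$$
At such a point $t=3\xi$, and the Hessian has determinant $3g''(u)/\xi^4$.

On $Y$ we have $g=u^3$, and there is no solution.
On $Z_1\cap\{s=1\}$ we have $g=u^3+u^2$, so $u=-2/3$.
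This gives three points, whose values are the roots of $t^3=4$.
On $Z_2\cap\{s=1\}$ we have $g=u^3-u$, so $u=\pm1/\sqrt3$.
This gives six points, whose values are the roots of $t^3=\mp6\sqrt3$.
At all of these points $g''(u)\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: relation}}

\begin{proof}[Proof of Theorem \ref{thm: relation}]
Let $\pi=(s,t)$, and put $m_1=4$ and $m_2=6$.
By Lemma \ref{lem: smooth}, a point of $Z_\nu\setminus\{0\}$ is critical for $\pi$ exactly when it is critical for $t$ on its level of $s$.
By Lemma \ref{lem: critical} there is no such point with $s=0$, so Proposition \ref{prop: cone} applies to both cones.
Let $(E_1,\Theta_1)$ and $(E_2,\Theta_2)$ be the results, for the same large $R$.

By Lemma \ref{lem: critical} and homogeneity, each critical value of $\pi|_{Z_\nu}$ has the form $(s,cs)$ with $c^4=4c$ or $c^6=108$.
In particular $|c|<3$.
Hence the loops
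$$
\ell_\sigma(\theta)=(\sigma,3e^{i\theta}),\qquad 0\le\theta\le2\pi,\quad 0\le\sigma\le1,
$$
which lie in $P$, consist of regular values.

By (\ref{eqn: common}) and Proposition \ref{prop: cone}(3), the pairs $(E_1,\Theta_1)$ and $(E_2,\Theta_2)$ are equal over $\ell_0$.
They therefore have the same fiber $V$ over $(0,3)$, and the same monodromy $\mu\in\Symp_c(V,\omega)$ along $\ell_0$.

Now fix $\nu$.
In $E_\nu$, let $\mu_\sigma$ be the monodromy along $\ell_\sigma$, and let $T_\sigma$ be parallel transport along the segment from $(0,3)$ to $(\sigma,3)$.
Then $T_\sigma^{-1}\circ\mu_\sigma\circ T_\sigma$ is a path in $\Symp_c(V,\omega)$ from $\mu$ to $T_1^{-1}\circ\mu_1\circ T_1$.
The loop $\ell_1$ bounds the disc $\{s=1,\ |t|\le3\}\subset P$.
By Lemma \ref{lem: critical} and Proposition \ref{prop: cone}, the part of $E_\nu$ over this disc satisfies the hypotheses of Theorem \ref{thm: PL} with $m=m_\nu$.
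So $\mu_1$ is isotopic to a product of $m_\nu$ right-handed Dehn twists.
Carrying their spheres to $V$ by $T_1^{-1}$, for $\nu=1$ and for $\nu=2$, we obtain
$$
[\tau_{L_{1,1}}\circ\cdots\circ\tau_{L_{1,4}}]=[\mu]=[\tau_{L_{2,1}}\circ\cdots\circ\tau_{L_{2,6}}]\quad\text{in }\pi_0(\Symp_c(V,\omega)).
$$

Finally, $V$ is a compact domain in the smooth affine surface $F=Y\cap\{t=3\}$.
By Lemma \ref{lem: Weinstein} it lies in the interior of a $4$-dimensional Weinstein domain $(W,\omega)$ with $W\subset F$.
Extending the twists and the isotopies by the identity gives the relation in $\pi_0(\Symp_c(W,\omega))$.
\end{proof}

\subsection{Comparison with Oba's construction}

Neither of the following remarks is used above.

\begin{remark}
The cone $Z_1$ consists of the decomposable tensors in $\C^2\otimes\C^2\otimes\C^2$, with entries $u$, $x_i$, $y_i$ and $u+s$ at the vertices of a cube at distance $0$, $1$, $2$ and $3$ from a fixed vertex.
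The equations of $Z_2$ are the $2\times2$ minors of
$$
\begin{pmatrix} u-s & x_3 & y_2\\ y_3 & u & x_1\\ x_2 & y_1 & u+s\end{pmatrix}.
$$
So $Z_1$ and $Z_2$ are the cones over $\CP^1\times\CP^1\times\CP^1$ and over a smooth hypersurface of bidegree $(1,1)$ in $\CP^2\times\CP^2$, the two $3$-folds of \cite{Oba}.
The set $Y$ is the cone over the del Pezzo surface of degree $6$, and $F$ is isomorphic to the complement of the smooth anticanonical curve $\{t=0\}$ in that surface.
Oba's domain also lies in the complement of such a curve, but carries the Fubini--Study form in place of the Euclidean one.
\end{remark}

\begin{remark}
As in \cite{Oba}, the common value of the two products is a fibered Dehn twist.
This follows from the circle action, as for weighted homogeneous hypersurfaces \cite[Section 4]{SeiGraded}.
The construction of $\Theta$ is invariant under multiplication by $e^{i\theta}$.
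Let $\eta$ generate this action and put $H=\Theta(\eta)$, so that $\iota_\eta d\Theta=-dH$.
Define $X_H$ on each fiber by $\iota_{X_H}\omega=-dH$.
Then $\eta-X_H$ is horizontal and $[\eta,X_H]=0$, so $\mu$ is the time-$2\pi$ flow of $-X_H$ on $V$.
On the collar $N$ we have $H=|z|^2/2$, whose flow is $2\pi$-periodic and is the Reeb flow on $\del V$ up to a constant rescaling of time.
Interpolate linearly from $H$ to a function that equals $H$ near $\del V$, depends only on $|z|$ in $N$, and is constant outside a compact subset of $N$.
The time-$2\pi$ maps give an isotopy in $\Symp_c(V,\omega)$ from $\mu$ to a fibered Dehn twist along $\del V$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} B. Acu and R. Avdek, \textit{Symplectic mapping class group relations generalizing the chain relation}, arXiv:1412.3789.

\bibitem{Alt} K. Altmann, \textit{The versal deformation of an isolated toric Gorenstein singularity}, Invent. Math. \textbf{128} (1997), 443--479.

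\bibitem{BRS} G. Brown, M. Reid and J. Stevens, \textit{Tutorial on Tom and Jerry: the two smoothings of the anticanonical cone over $\mathbb{P}(1,2,3)$}, arXiv:1812.02594.

\bibitem{GP} E. Giroux and J. Pardon, \textit{Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. \textbf{21} (2017), 963--997.

\bibitem{HK} P. Hacking and A. Keating, \textit{Symplectomorphisms of some Weinstein $4$-manifolds}, arXiv:2112.06797.

\bibitem{Kea} A. Keating, \textit{Dehn twists and free subgroups of symplectic mapping class groups}, J. Topol. \textbf{7} (2014), 436--474.

\bibitem{KS} M. Khovanov and P. Seidel, \textit{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

\bibitem{Mil} J. Milnor, \textit{Morse theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.

\bibitem{Oba} T. Oba, \textit{A four-dimensional mapping class group relation}, arXiv:2106.10914.

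\bibitem{SeiGraded} P. Seidel, \textit{Graded Lagrangian submanifolds}, Bull. Soc. Math. France \textbf{128} (2000), 103--149.

\bibitem{SeiLES} P. Seidel, \textit{A long exact sequence for symplectic Floer cohomology}, Topology \textbf{42} (2003), 1003--1063.

\end{thebibliography}

\end{document}
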